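\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Condensation of a planar self-attracting random walk\\ at high temperature}
\author{Claude}
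\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simple random walk on $\Z^2$ up to time $t$, weighted by $e^{-\beta|\p R_t|}$, where $\p R_t$ is the boundary of its range. Berestycki and Yadin showed that the range has diameter of order $(t/\beta)^{1/3}$ when $\beta$ is bounded away from $0$, and conjectured that it becomes round as $\beta\to0$. We prove this in the plane and remove the lower bound on $\beta$. If $\beta\to0$ and $\beta t\ge(\log t)^{40}$, the rescaled range converges in Hausdorff distance to a disc, whose radius is an explicit constant times $(t/\sqrt\beta)^{1/3}$. Condensation sets in at $\beta$ of order $(\log t)^3/t$. Below this order the walk is diffusive. Above it, we find the sharp asymptotics of the partition function and the limit of the occupation measure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

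Let $X$ be the continuous-time simple random walk on $\Z^2$ which crosses each edge at rate one. Write $\P_x$ for its law started from $x$, $\P=\P_0$, and $R_t$ for the set of sites visited up to time $t$. For $A\subset\Z^2$, let $\p A$ be the set of sites of $A$ with a neighbour outside $A$. As a model of a polymer in a poor solvent, Berestycki and Yadin \cite{BY} introduced the measure
\[
\frac{d\mu_t}{d\P}=\frac1Z\,e^{-\beta H},\qquad H=|\p R_t|,\qquad Z=Z(t)=\E\,e^{-\beta H}.
\]
In the plane, their main theorem states that $\diam R_t$ is of order $(t/\beta)^{1/3}$ with high probability, provided $\beta_0<\beta=o(t)$ for some fixed $\beta_0>0$. The constants depend on $\beta_0$. They conjectured that the range has a limit shape which tends to a ball as $\beta\to0$.

We determine what happens without the hypothesis $\beta>\beta_0$. The answer involves a lattice constant. Let $\Delta f(x)=\sum_{x'\sim x}(f(x')-f(x))$, and let $a\ge0$ be the potential kernel, so that $a(0)=0$ and $\Delta a=\one_{\{0\}}$. For a finite set $B$, let $\gamma(B)$ be the maximum of $\sum\nu(x)\nu(x')a(x-x')$ over probability measures $\nu$ on $B$. Put
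\begin{equation}\label{kappa}
\kappa=\sum_B(-1)^{|B|+1}\big(\gamma(B\cup\{0\})-\gamma(B)\big),
\end{equation}
where $B$ runs over the nonempty sets of neighbours of $0$. Recall that $a(1,0)=\frac14$, $a(1,1)=\frac1\pi$ and $a(2,0)=1-\frac2\pi$. The bracket in \eqref{kappa} equals $(1-4\gamma(B))^2/(8-16\gamma(B))$. The value of $4\gamma(B)$ is $0$ for one point, $2/\pi$ for a diagonal pair, $2-4/\pi$ for an opposite pair, $8/(\pi(6-\pi))$ for three points and $1$ for four. Hence $\kappa=0.3845\ldots$

Let $j^2$ be the principal Dirichlet eigenvalue of the unit disc, and let $\phi\ge0$ be its $L^2$-normalised eigenfunction, extended by zero. Set
\[
L=\Big(\frac{j^2\,t}{2\pi\sqrt{\kappa\beta}}\Big)^{1/3}.
\]

\begin{thm}\label{main}
Consider any sequence of parameters $(t,\beta)$ with $t\to\infty$.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, if $\beta t\le c(\log t)^3$, then $\diam(R_t)/\sqrt t$ and its inverse are tight under $\mu_t$. If $\beta t=o((\log t)^3)$, the total variation distance between $\mu_t$ and $\P$ tends to $0$.
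\item If $\beta\to0$ and $\beta t/(\log t)^3\to\infty$, then
\[
\log Z=-(3+o(1))\,(2\pi j)^{2/3}(\kappa\beta t)^{1/3}.
\]
There is a random centre $x_0\in\Z^2$ such that, weakly in $\mu_t$-probability,
\[
\nu_t:=\frac1t\int_0^t\delta_{(X_u-x_0)/L}\,du\ \longrightarrow\ \phi(x)^2\,dx .
\]
Moreover $\mu_t(\diam R_t\le CL\log(1/\beta))\to1$ for an absolute constant $C$.
\item If $\beta\to0$ and $\beta t\ge(\log t)^{40}$, then in addition, in $\mu_t$-probability,
\[
d_{\mathrm{Haus}}\big(R_t,B(x_0,L)\big)=o(L),\qquad \big|R_t\,\triangle\,(B(x_0,L)\cap\Z^2)\big|=o(L^2).
\]
In particular $\diam R_t\sim2L$ and $|R_t|\sim\pi L^2$.
\end{enumerate}
\end{thm}

Since the sequence is arbitrary, we may let $t\to\infty$ first and $\beta\to0$ afterwards. This gives the planar case of the high-temperature conjecture in \cite{BY}, without presupposing a limit shape at fixed $\beta$.

\begin{cor}
For every $\eps>0$ there is $\beta_0>0$ such that, whenever $\beta\le\beta_0$, $t\ge3$ and $\beta t\ge(\log t)^{40}$, the set $R_t/\diam R_t$ is within Hausdorff distance $\eps$ of a disc of unit diameter with $\mu_t$-probability at least $1-\eps$.
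\end{cor}

The scale $(t/\beta)^{1/3}$ is thus not the right one for small $\beta$. Combining Theorem \ref{main} with \cite{BY}, we have, in the sense of tightness,
\[
\diam R_t\asymp\begin{cases}
\sqrt t&\text{if }\beta\le c(\log t)^3/t,\\
(t/\sqrt\beta)^{1/3}&\text{if }(\log t)^{40}/t\le\beta\le1,\\
(t/\beta)^{1/3}&\text{if }1\le\beta=o(t).
\end{cases}
\]
When $(\log t)^3\ll\beta t\le(\log t)^{40}$ we identify the occupation measure, but the diameter only up to a factor $\log t$. We prove nothing new about the shape at fixed $\beta$, or in dimensions $d\ge3$.

\subsection{Some related problems}

The closest shape theorem is due to Biskup and Procaccia \cite{BP1,BP2}. They penalise the outer edge boundary of the planar range and let $t\to\infty$ and then $\beta\to\infty$. Their limit minimises the sum of the principal eigenvalue and an anisotropic perimeter. In that limit the surface tension is purely energetic. In ours it results from a balance between energy and entropy in a layer of diverging width.

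If the volume of the range is penalised instead, $\log Z$ was found by Donsker and Varadhan \cite{DV}, and the range is a ball by work of Bolthausen \cite{Bo}, Berestycki and Cerf \cite{BC}, and Ding, Fukushima, Sun and Xu \cite{DFSX}. Asselah and Schapira \cite{AS} studied the boundary penalisation in $d\ge3$ with $\beta$ of order $t^{-2/d}$. Okada \cite{Ok} showed that $\E|\p R_t|\asymp t/(\log t)^2$ in the plane. Our description of the boundary layer is an analogue of the ``Swiss cheese'' picture of van den Berg, Bolthausen and den Hollander \cite{BBH}; see \cite{LV} for the planar walk.

\subsection{Main ideas in the proof; organisation of the paper}

Put
\[
\La=\frac1{4\pi}\log\frac1\beta,\qquad \ell=\frac{\La}{\sqrt{\kappa\beta}},\qquad m=\frac L\ell,\qquad w(v)=v^2e^{-v^2}.
\]
Then
\begin{equation}\label{scales}
\kappa\beta=\frac{\La^2}{\ell^2},\qquad \frac{j^2t}{L^2}=2\pi\La m,\qquad m^3=\frac{j^2\kappa\beta t}{2\pi\La^3},\qquad\log\ell\sim2\pi\La .
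\end{equation}
Here is the heuristic. Where the local time, averaged on scale $\ell$, equals $\La v^2$, a site lies in $\p R_t$ with probability about $\kappa w(v)/\La$. A profile $v$ therefore costs $\La\int(|\nabla v|^2+\ell^{-2}w(v))$. This is a functional of Modica--Mortola type \cite{Mo}, with isotropic surface tension $2(\La/\ell)\int_0^\infty\sqrt w=2\sqrt{\kappa\beta}$. A disc of radius $r$ then costs $j^2t/r^2+4\pi r\sqrt{\kappa\beta}$. The minimum is $6\pi\La m$, attained at $r=L$.

Section \ref{S:lower} proves the lower bound on $Z$ by a change of measure, as in \cite{Bo,BY}. Section \ref{S:upper} proves the upper bound. Since $m$ may be arbitrarily large compared with $\La$, we cannot afford to coarse-grain the whole droplet, and we encode only its outer layer. The decoupling of excursions used there is familiar from cover times \cite{DPRZ}.

These bounds do not control the diameter, because a thin tentacle of length $L$ costs only about $m\ll\La m$. In Section \ref{S:proof} we remove tentacles by surgery; another path surgery is used in \cite{DFSX}. We cut the path along a circle and reassemble the inner pieces in a new order, along an Euler trail. Part 1 is proved last, by Le Gall's dyadic decomposition \cite{LG}, which was adapted to the range in \cite{BCR}.

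\paragraph{Conventions.} Except in Section \ref{S:diff}, we assume $\beta\to0$ and $m\to\infty$. This holds in part 2, and implies $\La\le\log t=o(\La m)$. Constants may depend on fixed auxiliary parameters unless they are called absolute. We write $\cD(f)$ for the sum of $(f(x)-f(x'))^2$ over the edges of $\Z^2$. For a square $Q$, the concentric square of three times the side is $Q^+$. Let $\B=[-t,t]^2$, so that $\P(R_t\not\subset\B)\le Ce^{-ct}$.

We freely use heat kernel bounds, the Harnack inequality and the asymptotics of $a$; see \cite{LL}. In particular, the walk avoids a given neighbour of its starting point for time $r^2$, or until it has travelled distance $r$, with probability at most $C/\log r$. Treating separately the sites discovered after time $S-\sqrt S$, this and $\E|R_S|\le CS/\log S$ give $\E|\p R_S|\le CS/(\log S)^2$. Finally, with $B$ as in \eqref{kappa},
\begin{gather}
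\one_{\{x\in\p A\}}=\sum_B(-1)^{|B|+1}\big(\one_{\{A\text{ meets }x+(B\cup\{0\})\}}-\one_{\{A\text{ meets }x+B\}}\big),\label{IE}\\
|\p A|-4|A'\setminus A|\le|\p(A\cup A')|\le|\p A|+|(\p A')\setminus A|.\label{sub}
\end{gather}

\section{Quantitative estimates for the lower bound on $Z$}\label{S:lower}

\begin{prop}\label{lower}
We have $Z\ge\exp(-(6\pi+o(1))\La m)$.
\end{prop}

\subsection{Change of measure}

Fix $\eps>0$. A positive solution of $\Theta'=\sqrt{w(\Theta)}$ on the line satisfies $\int(\Theta'^2+w(\Theta))=2$. Modifying its two tails and translating, we obtain a smooth increasing $\Theta$ on $[0,\infty)$ with $\Theta(0)=0<\Theta'(0)$, with $\Theta(y)-y^{1/4}$ constant for large $y$, and with
\begin{equation}\label{Theta}
\int_0^\infty\big(\Theta'^2+w(\Theta)\big)\,dy\le2+\eps.
\end{equation}
For $|x|<L$ put
\[
y=y(x)=\frac{L-|x|}\ell,\qquad v(x)=\Theta(y)+\frac{\sqrt{2\pi m}}{j}\,\phi(x/L),
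\]
and let $v=0$ elsewhere. Then $v$ is radially decreasing, $v-\Theta(y)\asymp y/\sqrt m$, and $\sum v^2\sim t/\La$.

Let $\varpi=v^2/\sum v^2$. Let $\Q$ be the law of the stationary chain on $\{v>0\}$ which jumps from $x$ to a neighbour $x'$ at rate $v(x')/v(x)$. It is reversible for $\varpi$, with conductances $\sqrt{\varpi(x)\varpi(x')}$; let $\cD_\varpi$ be its Dirichlet form. Its relative entropy on $[0,t]$ with respect to $\P_\varpi$ is $t\cD(\sqrt\varpi)$. As $H$ is translation invariant, Jensen's inequality gives
\begin{equation}\label{jensen}
-\log Z\le t\cD(\sqrt\varpi)+\beta\E_\Q H\le\Big(2\pi+2\pi\int\Theta'^2+o(1)\Big)\La m+\beta\E_\Q H.
\end{equation}
Here we expanded $\cD(v)$, in which the cross term is $O(m^{3/4})$.

\subsection{Relaxation time and hitting estimates}

\begin{lem}
The relaxation time $\tau$ of the chain is at most $CL^2$.
\end{lem}
\begin{proof}
Join $x$ to $x'$ by the lattice path obtained by rounding towards $0$ the coordinates of the segment $[x,x']$. The conductances along this path are at least $\min(\varpi(x),\varpi(x'))$. Paths have length $O(L)$, each edge lies on $O(L^3)$ of them, and $\varpi\le CL^{-2}$. Apply the canonical path bound \cite[Theorem 3.2.1]{SC}.
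\end{proof}

Let $T_B$ be the hitting time of $B$, and put $G_x=\varpi(x)\E_\Q T_x$.

\begin{lem}\label{hit}
Uniformly over $x$ with $y(x)\ge\La^{-2}$, and for each fixed finite $B\neq\emptyset$,
\begin{gather}
(1-o(1))\sqrt\La\le\sqrt{G_x}\le(1+o(1))\sqrt\La+C\log(2+y),\label{Gx}\\
\varpi(x)\E_\Q T_{x+B}=G_x-\gamma(B)+o(1).\label{GB}
\end{gather}
\end{lem}
\begin{proof}
We use the formula $\E_\Q T_x=\sup_f(\varpi(f)-f(x))^2/\cD_\varpi(f)$. Let $S_0$ be the square of side $\ell\La^{-3}$ centred at $x$. On it the conductances are $(1+o(1))\varpi(x)$, and the Green function of simple random walk killed outside $S_0$ equals $(1+o(1))\La$ at $(x,x)$. Taking for $f$ the equilibrium potential of $x$ in $S_0$ gives the lower bound in \eqref{Gx}.

For the upper bound, let $\cD_\varpi(f)=1/G$ with $G=1/\varpi(x)$. Split $f$ on $S_0$ into a harmonic function and a function with zero boundary values. This shows that $f(x)$ differs from the average of $f$ on $S_0$ by at most $(1+o(1))\sqrt\La$. Now move towards the origin through a chain of squares whose sides grow geometrically up to $cL$, consecutive squares overlapping in a fixed proportion. We can arrange that $v\ge cv(x)$ on each square, and that $v\ge cr^{1/4}$ on a square of side $r\ell\ge\ell$. By the Poincar\'e inequality in a square, the step at side $r\ell$ changes the average of $f$ by at most $C\min(1,v(x)r^{-1/4})$. These changes add up to at most $C\log\La+C\log(2+y)$. The last average differs from $\varpi(f)$ by at most $C\sqrt{\tau\varpi(x)}\le C$. This proves \eqref{Gx}.

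For \eqref{GB}, let $\mathsf G(z,z')=\int_0^\infty(\Q_z(X_u=z')/\varpi(z')-1)\,du$. This kernel is symmetric and positive semidefinite. We have $\E_\Q T_z=\mathsf G(z,z)$, and the mean hitting time of $z'$ from $z$ is $\mathsf G(z',z')-\mathsf G(z,z')$. The function
\[
z\longmapsto\varpi(x)\big(\mathsf G(x,x)-\mathsf G(x+z,x)\big)
\]
is nonnegative and vanishes at $0$, and the generator maps it to $\one_{\{0\}}-\varpi(x)$. It is therefore locally bounded. The jump rates near $x$ tend to $1$, so any subsequential limit is a nonnegative solution of $\Delta f=\one_{\{0\}}$ with $f(0)=0$. By Liouville's theorem the limit is $a$. Applying this at nearby base points and using symmetry, we get
\[
\varpi(x)\mathsf G(x+z,x+z')=G_x-a(z-z')+o(1)
\]
for fixed $z,z'$. Finally, $\E_\Q T_{x+B}$ is the minimum of $\sum\nu(z)\nu(z')\mathsf G(z,z')$ over probability measures $\nu$ on $x+B$. Indeed, the potential of the hitting distribution is constant on $x+B$, with value $\E_\Q T_{x+B}$.
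\end{proof}

\subsection{The boundary under the tilted measure}

\begin{proof}[Proof of Proposition \ref{lower}]
We use an observation of Aldous and Brown \cite{AB}. Let $\lambda_B$ be the principal eigenvalue of the chain killed on $B$. Its normalised eigenfunction has variance at most $\tau\lambda_B$. The spectral decomposition therefore gives
\[
1-\tau\lambda_B\le e^{t\lambda_B}\Q(T_B>t)\le1,\qquad \lambda_B^{-1}-\tau\le\E_\Q T_B\le\lambda_B^{-1}.
\]
Let $y(x)\ge\La^{-2}$ and $v=v(x)$. Note that $\varpi(x)\tau=O(v^2/m)=O(1)$ and $t\varpi(x)\sim\La v^2$. By Lemma \ref{hit},
\[
\Q(T_{x+B}>t)=\Big(1+O\Big(\frac{v^2}{\La m}\Big)\Big)\exp\Big(-\frac{t\varpi(x)}{G_x-\gamma(B)+o(1)+O(v^2/m)}\Big).
\]
Insert this in \eqref{IE} and use the mean value theorem. For bounded $y$ we get $\La\Q(x\in\p R_t)=\kappa w(\Theta(y))+o(1)$. For all $y\ge\La^{-2}$ we get
\[
\La\Q(x\in\p R_t)\le Cv^2\exp\big(-cv^2/\log^2(2+y)\big).
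\]
Since $v\ge\Theta(y)$, the right side is bounded by an integrable function of $y$. The sites with $y<\La^{-2}$ contribute at most $C\beta L\ell\La^{-2}=O(m)$ to $\beta H$. By dominated convergence and \eqref{scales},
\[
\beta\E_\Q H\le\Big(2\pi\int w(\Theta)+o(1)\Big)\La m.
\]
Combine this with \eqref{Theta} and \eqref{jensen}, and let $\eps\to0$.
\end{proof}

\section{Quantitative estimates for the upper bound on $Z$}\label{S:upper}

We shall later cut the path into pieces. In this section we therefore consider $N\ge1$ independent walks, called \emph{strands}. They have deterministic starting points in $\B$ and deterministic durations, whose sum is at most $t$. We write $R$ for the union of their ranges and $H=|\p R|$. Time integrals run over all strands.

Fix a small $\eps>0$. Choose $\eta>0$ and $K$ so that
\[
\sigma(r):=(re^{-r^2/2}-2\eta)_+\quad\text{satisfies}\quad\int_0^\infty\sigma\ge1-\eps,\qquad re^{-r^2/2}\le\eta\ \text{ for }r\ge K/2.
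\]
We shall then choose, in this order, a large odd integer $\rho$, a small $\delta$, a small $h$ and a large integer $M$. We perturb $\delta$ by $o(1)$ so that $s=\delta\ell$ is an integer.

\subsection{Excursions}

Tile $\Z^2$ by \emph{cells} of side $s$, indexed by $i\in\Z^2$. Let $A_i$ and $U_i$ be the squares of sides $3s$ and $\rho s$ concentric with cell $i$. The \emph{colour} of $i$ is its class modulo $\rho$, so cells of one colour have disjoint $U_i$. An \emph{excursion} is a path from $A_i$ run until it leaves $U_i$.

Drop the index for the moment. Let $g_U$ and $\capa_U$ denote the Green function and capacity of the walk killed outside $U$, and let $q=1/\capa_U(A)\asymp\log\rho$. Let $\iota$ be the law of the excursion started from the normalised equilibrium measure of $A$. Under $\iota$, the mean local time at each site of $A$ is $q$, and a set $B\subset A$ is hit with probability $q\capa_U(B)$.

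For $x$ in the cell and fixed $z,z'$, we have $g_U(x+z,x+z')=g_U(x,x)-a(z-z')+O(1/s)$, and $g_U(x,x)\sim\La$. Hence
\[
1/\capa_U(x+B)=g_U(x,x)-\gamma(B)+O(1/s).
\]
Given an excursion, let $F$ be the set of sites of the cell on the boundary of its range. Let $V$ be the set of sites of the cell within distance $1$ of its range. By \eqref{IE}, uniformly over the cell,
\begin{equation}\label{one}
\iota(x\in F)\sim\kappa q/\La^2,\qquad\iota(x\in V)\sim q/\La.
\end{equation}

For a sequence of $n$ excursions, let $T$ be the total time spent in the cell, and put
\[
Y=\sum_{l\le n}\Big|F_l\setminus\bigcup_{l'\ne l}V_{l'}\Big|,\qquad\xi=\max\Big(n,\frac T{qs^2}\Big).
\]
Call the sequence \emph{anomalous} if $T<nqs^2/2$, or if
\begin{equation}\label{anom}
T\le K^2\La s^2\quad\text{and}\quad\beta Y<(1-\eps)\frac{T}{\ell^2}\exp\Big(-\frac T{\La s^2}\Big).
\end{equation}

\begin{lem}\label{iid}
There are $c,C>0$, depending only on $\eps$ and $K$, such that for large $t$ and all $n$, a sequence of $n$ independent excursions of law $\iota$ satisfies $\E[e^{c\xi};\,\text{anomalous}]\le Ce^{-cn}$.
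\end{lem}
\begin{proof}
For a single excursion we have, with an absolute $C$ and for all $k$,
\begin{equation}\label{kac}
\E T^k\le k!(Cqs^2)^k,\qquad\E|V|^k\le k!(Cqs^2/\La)^k,\qquad\E|F|^k\le k!(Cqs^2/\La^2)^k.
\end{equation}
The first two bounds follow from Kac's argument, since $g_U(z,\cdot)$ has sum at most $Cqs^2$ over the cell for every $z$. For the third, order $k$ sites of $F$ by their hitting times. After hitting one of them, the walk avoids one of its neighbours until it hits the next. Stopping at distance $\sqrt s$, we see that the probability of this, summed over the next site, is at most $Cs+(C/\La)(Cqs^2/\La)$. The first site contributes $Cqs^2/\La$, and the avoidance after the last site contributes $C/\La$.

Fix a small $\eps_1>0$ and a large integer $J$. We apply Bernstein's inequality for martingales with subexponential increments finitely many times. By \eqref{kac}, each application fails with probability at most $Ce^{-cn}$, where $c,C$ depend only on $\eps_1,J,K$.

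First, $|T-nqs^2|\le\eps_1nqs^2$. It remains to exclude \eqref{anom} when $nq\le2K^2\La$. Split the indices into $J$ batches $I$ of almost equal size. Let $E_I$ be the set of sites of the cell outside $\bigcup_{l\notin I}V_l$. The increments of the Doob martingale of $|E_I|$ are bounded by $|V_l|+\E|V_l|$. So \eqref{one} and Bernstein's inequality give
\[
|E_I|\ge(e^{-nq/\La}-\eps_1)s^2,\qquad\sum_{l\in I}|V_l|\le CK^2s^2/J.
\]
Now
\[
Y\ge\sum_I\sum_{l\in I}\Big(|F_l\cap E_I|-\Big|F_l\cap\bigcup_{l'\in I,\,l'<l}V_{l'}\Big|-\Big|F_l\cap\bigcup_{l'\in I,\,l'>l}V_{l'}\Big|\Big).
\]
In each term, $F_l$ is independent of the set with which it is intersected. We sum the first terms conditionally on $E_I$, the second in increasing order of $l$, and the third in decreasing order. Bernstein's inequality gives
\[
Y\ge\kappa nqs^2\La^{-2}\big(e^{-nq/\La}-C\eps_1-CK^2/J\big).
\]
For suitable $\eps_1$ and $J$, this and \eqref{scales} exclude \eqref{anom}. So the sequence is anomalous with probability at most $Ce^{-cn}$. Since $\E e^{c'\xi}\le e^{Cc'n}$ for small $c'$, the Cauchy--Schwarz inequality finishes the proof.
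\end{proof}

We return to the strands. Whenever a strand enters $U_i$ from outside, follow it until it leaves $U_i$, beyond its terminal time if necessary. If this visit hits $A_i$, then the part after the hitting time is an excursion of cell $i$.

A \emph{group} $\cG$ is a finite set of cells of one colour. We translate all the excursions of its cells to a single cell and list them chronologically, strand by strand. This defines $T_\cG$, $Y_\cG$, $\xi_\cG$ and
\[
\fa_\cG=\xi_\cG\one_{\{\text{the sequence is anomalous}\}}.
\]
Call cell $i$ \emph{disturbed} if $U_i$ contains an endpoint of a strand. If no cell of $\cG$ is disturbed, then $T_\cG$ is the time spent in $\cG$, and $\p R$ has at least $Y_\cG$ sites in $\cG$.

\begin{lem}\label{dec}
If $\rho$ is large enough, there are $c_1,C>0$, independent of $\delta$, with the following property. For any $n_0$ and any $k$ disjoint groups, all of whose cells have disjoint $U_i$,
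\[
\E\exp\Big(c_1\sum_\cG\fa_\cG\one_{\{\fa_\cG\ge n_0\}}\Big)\le(1+Ce^{-c_1n_0})^k.
\]
\end{lem}
\begin{proof}
Let $u_x(z)$ be the probability, starting from $z$, of entering $A$ at $x$ before leaving $U$, and let $u=\sum_xu_x$. Let $r_-$ and $r_+$ be the extreme values of $u_x/u$ on a concentric square contour. By the maximum principle, these bounds hold everywhere outside the contour. The Harnack inequality gives $r_+\le Cr_-$ on the contour of side $6s$. Applied to $u_x-r_-u$ and $r_+u-u_x$, it shows that $r_+-r_-$ contracts by a fixed factor when the side doubles. So $u_x/u$ is constant on the inner boundary of $U$ up to a factor $1+O(\rho^{-c})$.

By reversibility, the normalised equilibrium measure of $A$ is a mixture of the laws $u_\cdot(z)/u(z)$ with $z$ on that boundary. Consequently, given the past and given that a visit produces an excursion, this excursion has law at most $(1+\eps_\rho)\iota$, where $\eps_\rho\to0$ as $\rho\to\infty$.

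Let $c$ be as in Lemma \ref{iid}. Put $c_1=c/2$ and take $\rho$ with $1+\eps_\rho\le e^{c/2}$. Let $f_n$ be the value of $e^{c_1\xi}\one_{\{\text{anomalous},\ \xi\ge n_0\}}$ for the first $n$ excursions of a sequence. When $\cG$ has had the excursions $e_1,\dots,e_l$, set
\[
\Psi_\cG=1+\sum_{n\ge0}(1+\eps_\rho)^{n-l}\,\E_{\iota^{\otimes\mathbb N}}[f_n\mid e_1,\dots,e_l].
\]
Only one group is visited at a time, so $\prod_\cG\Psi_\cG$ is a supermartingale indexed by the successive visits. Initially each factor is at most $1+Ce^{-c_1n_0}$, and at all times $\Psi_\cG\ge1+f_l$.
\end{proof}

\subsection{Coarse-graining}

Let $T_i=\La s^2v_i^2$ be the time spent in cell $i$. Let $\Ext$ be the unbounded connected component of $\{i:v_i<K\}$, and let $D$ be its complement. Write $T_{\Ext}$ for the time spent in $\Ext$.

Put $z_i=K$ on $D$, and $z_i=\eta$ if $i\in\Ext$ and $v_i\le\eta$. The remaining cells are called \emph{intermediate}. For these, let $z_i$ be the point nearest to $v_i$ in a fixed finite $h$-net of the open interval $(\eta,K)$. Define
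\[
\cE=\cD(z)+\delta^2\sum_{i\text{ intermediate}}w(z_i).
\]
A cell is \emph{active} if it is intermediate or has a neighbour with a different value of $z$. The number $p$ of active cells satisfies $p\le C\cE$ and $|D|\le p^2$.

Tile the cells by \emph{boxes} of $M\times M$ cells. Let $\cA$ be the set of boxes containing an active cell or a visited cell of $\Ext$, and let $k=|\cA|$. We call $\omega=(\cA,z)$ the \emph{datum}.

\begin{lem}\label{count}
The number of data with given $k$ and $p$ that are compatible with $R\subset\B$ is at most $t^{CN}C_2^kC^p$, where $C_2$ is absolute.
\end{lem}
\begin{proof}
The exterior vertex boundary of a finite connected subset of $\Z^2$ is $*$-connected \cite{Ti}. Each component of $D$ is visited, and its vertex boundary lies in $\Ext$. Hence the visited cells of $\Ext$, together with these boundaries, form at most $N$ $*$-components. Every active cell belongs or is adjacent to this set. So $\cA$ has at most $N$ $*$-components, which leaves $t^{CN}C^k$ choices with $C^k$ an absolute exponential. The function $z$ is determined by the active cells and their values. There are at most $\binom{kM^2}{p}C^p\le e^k(CM^2)^p$ choices for these.
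\end{proof}

Triangulate the lattice of cell centres by drawing one family of parallel diagonals. For a function $u$ on cells, let $\tilde u$ be its piecewise affine interpolation.

\begin{lem}\label{geom}
Let $\delta\le\eta/2$. To each datum one can attach a bounded open set $\Omega$, whose boundary consists of disjoint polygons, with the following properties.
\begin{enumerate}
\item $\cE\ge2(1-\eps)\Per(\Omega)/\ell$.
\item $\Omega$ contains the disc of radius $s/4$ about the centre of each cell of $D$.
\item If $u$ is supported in $D$, then the support of $\tilde u$ has area at most $Cps^2$ outside $\Omega$. Moreover $\int|\nabla\tilde u|^2=\cD(u)$ and $|\int\tilde u^2-s^2\sum u^2|\le Cs^2\cD(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $s$ as the unit of length. On a triangle with its right angle at $i$, we claim that
\[
2\delta\sigma(\tilde z)|\nabla\tilde z|\le|\nabla\tilde z|^2+\delta^2w(z_i)\one_{\{\eta<z_i<K\}}.
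\]
If $|\nabla\tilde z|\ge2\delta$, this holds because $\sigma\le1$. Otherwise $|\tilde z-z_i|\le\eta$, so $\sigma(\tilde z)^2\le w(z_i)\one_{\{\eta<z_i<K\}}$, and the claim follows again. By integration and the coarea formula,
\[
\cE\ge2\delta\int\sigma(r)\Per(\{\tilde z>r\})\,dr.
\]
Hence (1) holds for $\Omega=\{\tilde z>r\}$ with some regular value $r\in(\eta,K/2)$. Property (2) follows from $|\nabla\tilde z|\le\sqrt2K$. A triangle with a vertex in $D$ either lies in $\Omega$ or has an active vertex. The remaining assertions in (3) are computations on a single triangle.
\end{proof}

Fix a constant $C_0$. A function $W$ which is constant on cells is \emph{allowed} for $\omega$ if $0\le W\le C_0/L^2$ and
\begin{equation}\label{allowed}
s^2\sum_iW_iu_i^2\le(1-\eps)\cD(u)\qquad\text{for all $u$ supported in $D$.}
\end{equation}
By Lemma \ref{geom} and the Faber--Krahn inequality, the following constant is allowed:
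\begin{equation}\label{FK}
\lambda_\omega=\min\Big\{\frac{C_0}{L^2},\ \frac{(1-\eps)\pi j^2}{|\Omega|+C(p+1)s^2}\Big\}.
\end{equation}

\subsection{The main inequality}

\begin{prop}\label{upper}
Attach to each datum $\omega$ an allowed function $W_\omega$. Then, for large $t$,
\[
\E\Big[\exp\Big(-\beta H+(1-6\eps)\Big(\int W_\omega(X_u)\,du+\La\cE\Big)+k\Big);\,R\subset\B\Big]\le t^{CN}.
\]
\end{prop}
\begin{proof}
Fix a value of $\omega$ and write $W=W_\omega$. We construct two random variables $I$ and $\fA$ with good exponential moments. We then compare them with the exponent, on the event that the datum equals $\omega$.

\medskip\noindent\textbf{Step 1: the cost of the profile.}
Suppose first that $p\le m^{3/2}$. Let $\psi$ solve $-\Delta\psi=s^2W(\psi+K)$ in $D$, with $\psi=0$ outside $D$. By \eqref{allowed}, $\psi$ exists and is nonnegative. Multiplying the equation by $\psi$ and using \eqref{allowed} and Cauchy--Schwarz, we get $\sum_DW\psi\le(K/\eps)\sum_DW$. Therefore
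\begin{equation}\label{flux}
\sum_{i\in D,\ i'\notin D,\ i\sim i'}\psi_i=s^2\sum_DW(\psi+K)\le C\frac{p^2}{m^2}=o(\cE).
\end{equation}
Put $g=z+\psi$. Let $\mathsf V$ be the function on sites equal to $s^{-2}(-\Delta g)_i/g_i$ on cell $i$, and set $I=\int\mathsf V(X_u)\,du$.

For a function $f$ on sites, let $\bar f_i$ be its quadratic mean on cell $i$. The triangle inequality in $\ell^2$ gives $\cD(\bar f)\le\cD(f)$. Since $g>0$,
\[
\sum_x\mathsf V(x)f(x)^2=\sum_i\frac{-\Delta g_i}{g_i}\bar f_i^2\le\cD(\bar f)\le\cD(f).
\]
So $\Delta+\mathsf V\le0$ on $\ell^2$, and the Feynman--Kac formula gives
\begin{equation}\label{EI}
\E[e^I;R\subset\B]\le|\B|^{N/2}.
\end{equation}

We now bound $I=\La\sum_iv_i^2(-\Delta g)_i/g_i$ from below. If $i\in D$, then $-\Delta z_i\ge0$. This quantity vanishes unless $i$ is adjacent to $\Ext$, and in that case $v_i\ge K$. So cell $i$ contributes at least $W_iT_i+\La(K-\psi_i)(-\Delta z_i)$.

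If $i\in\Ext$, it contributes $\La(v_i^2/z_i)(-\Delta z_i-\sum_{i'\sim i}\psi_{i'})$. When $z_i=\eta$ we have $-\Delta z_i\le0$ and $v_i\le z_i$, so $(v_i^2/z_i)(-\Delta z_i)\ge z_i(-\Delta z_i)$. For an intermediate cell this inequality holds up to an error $8K^2h/\eta$.

Summing, using \eqref{flux} and taking $h$ small, we obtain
\begin{equation}\label{i1}
I\ge\int W(X_u)\,du+\La\cD(z)-\eps\La\cE-C_0T_{\Ext}/L^2.
\end{equation}
If $p>m^{3/2}$, take $\psi=0$ instead. Then \eqref{EI} and \eqref{i1} still hold, because $\int W\le C\La m=o(\La\cE)$.

\medskip\noindent\textbf{Step 2: the energy of intermediate cells.}
Consider two kinds of groups. The first are the single cells in $\bigcup_{Q\in\cA}Q^+$, with threshold $n_0=\sqrt\La$. The second are the colour classes of each $Q^+$ with $Q\in\cA$, with threshold $n_0=M/\rho^2$. Let $\fA$ be the sum of $\fa_\cG\one_{\{\fa_\cG\ge n_0\}}$ over all these groups.

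The groups split into $26\rho^2$ families to which Lemma \ref{dec} applies. With $c_2=c_1/(26\rho^2)$ and $M$ large, H\"older's inequality gives
\begin{equation}\label{EA}
\E e^{c_2\fA}\le2^k.
\end{equation}
An undisturbed intermediate cell $i$ which is not anomalous contributes at least $(1-\eps)\delta^2\La w(v_i)$ to $\beta H$. If it is anomalous, then $\fa_{\{i\}}\ge\eta^2\La/q$. We choose $\delta$ so that $\delta^2q/\eta^2\le\eps c_2$. There are at most $CN$ disturbed cells. For small $h$ we get
\begin{equation}\label{i2}
\beta H\ge(1-2\eps)\La\delta^2\sum_{i\text{ intermediate}}w(z_i)-\eps c_2\fA-C\La N.
\end{equation}

\medskip\noindent\textbf{Step 3: the thin part of the range.}
Call $Q\in\cA$ \emph{thin} if $Q^+$ contains no active or disturbed cell. All but $9p+CN$ boxes of $\cA$ are thin. If $Q$ is thin, then $v_i\le\eta$ throughout $Q^+$. Also, a strand comes from outside $Q^+$ to visit $Q$, so at least $M$ cells of $Q^+$ are visited.

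We attach a group $\cG$ to each thin $Q$. If some cell of $Q^+$ has $\xi\ge\sqrt\La$, take the cell with the largest $\xi$. Otherwise take the colour class of $Q^+$ with the largest $\xi$. In both cases $\xi_\cG$ reaches the threshold of $\cG$, and $T_\cG\le K^2\La s^2$. Moreover
\[
\xi_\cG\ge\max\Big(\frac M{\rho^2},\ \frac{\text{time spent in }Q}{M^2qs^2}\Big).
\]
Either $\cG$ is anomalous and contributes $\xi_\cG$ to $\fA$, or $\beta Y_\cG\ge c\delta^2\xi_\cG$ with $c$ independent of $M$. Summing over thin boxes gives
\[
k\le\frac{C'}M(\beta H+\fA)+9p+CN,\qquad T_{\Ext}\le C\ell^2(\beta H+\fA+\La p+\La N),
\]
where $C'$ does not depend on $M$. For the second bound we used $T_i\le K^2\La s^2$ on $\Ext$. Let $C_*$ be a large absolute constant. As $\La,m\to\infty$, we can choose $M$ so that, for large $t$,
\begin{equation}\label{i3}
C_*k+C_0T_{\Ext}/L^2\le\eps(\beta H+c_2\fA+\La\cE)+C\La N.
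\end{equation}

\medskip\noindent\textbf{Conclusion.}
Multiply \eqref{i1} by $1-2\eps$ and \eqref{i2} by $1-\eps$, and combine them with \eqref{i3}. We find that the exponent in the proposition is at most
\[
(1-2\eps)I+2\eps c_2\fA-\eps\La\cE-(C_*-1)k+C\La N.
\]
By \eqref{EI}, \eqref{EA} and H\"older's inequality, the datum $\omega$ contributes at most $t^{CN}2^ke^{-(C_*-1)k-c\La p}$. Lemma \ref{count} allows us to sum over $\omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

From now on, ``with high probability'' refers to $\mu_t$. By Proposition \ref{lower}, an event of $\P$-probability $O(e^{-20\La m})$ fails with high probability. We write $\eps'$ for quantities which tend to $0$ with $\eps$.

\subsection{Isoperimetry and the occupation measure}\label{S:iso}

Apply Proposition \ref{upper} with $N=1$, $C_0=10j^2$ and $W_\omega=\lambda_\omega$. Put $\mathsf A=|\Omega|/(\pi L^2)$ and $\mathsf P=\Per(\Omega)/(2\pi L)$, so that $\mathsf P\ge\sqrt{\mathsf A}$. If $\cE\le100m$, then $ps^2=o(L^2)$. In that case \eqref{scales}, \eqref{FK} and Lemma \ref{geom} give
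\[
t\lambda_\omega+\La\cE\ge(1-\eps)\,2\pi\La m\Big(\min\Big\{10,\frac1{\mathsf A+o(1)}\Big\}+2\mathsf P\Big).
\]
The bracket is at least $3-o(1)$. Hence $Z\le\exp(-(6\pi-\eps')\La m)$. Together with Proposition \ref{lower}, this proves the asymptotics of $\log Z$.

By Markov's inequality, for any choice of allowed functions we have with high probability
\begin{equation}\label{budget}
(1-6\eps)\Big(\int_0^tW_\omega(X_u)\,du+\La\cE\Big)+k\le(6\pi+\eps)\La m.
\end{equation}
With $W_\omega=\lambda_\omega$ this gives
\begin{equation}\label{near}
k\le C\La m,\qquad p\le Cm,\qquad|\mathsf A-1|+|\mathsf P-1|\le\eps'.
\end{equation}
The set $\cA$ is $*$-connected and its convex hull contains the range. So $\diam R_t\le C\La L$, and fixing $\eps$ makes this constant absolute.

Let $P_1\ge P_2\ge\cdots$ be the lengths of the polygons bounding $\Omega$. Then $4\pi|\Omega|\le\sum P_l^2\le P_1\sum P_l$. So all polygons but the first have total length at most $\eps'L$, and the first has length $(1+O(\eps'))2\pi L$ and encloses area $(1+O(\eps'))\pi L^2$. Bonnesen's inequality \cite{Os} states that a Jordan domain of perimeter $P$ and area $A$ satisfies $P^2-4\pi A\ge\pi^2(r_{\rm out}-r_{\rm in})^2$, where $r_{\rm out}$ and $r_{\rm in}$ are its circumradius and inradius. Hence there is $x_0=x_0(\omega)\in\Z^2$ such that
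\begin{equation}\label{disc}
\Omega\subset B(x_0,(1+\eps')L),\ \text{ apart from components of total perimeter at most }\eps'L.
\end{equation}

Let $U$ be smooth and compactly supported with $|U|\le1$, and let $\zeta\in(0,1)$. Let $\lambda(\zeta)$ be the principal Dirichlet eigenvalue of the continuum operator $-\Delta-\zeta U$ in the unit disc. Thus
\[
\lambda(\zeta)=j^2-\zeta\int U\phi^2+O(\zeta^2),\qquad\int(\lambda(\zeta)+\zeta U)f^2\le\int|\nabla f|^2
\]
for $f$ supported in the disc. By the Sobolev inequality and Rellich's theorem, the last inequality persists, up to a factor tending to $1$, when the support has vanishing area outside the disc. Lemma \ref{geom}(3) then shows that
\[
W_\omega=(1-\eps')L^{-2}\big(\lambda(\zeta)+\zeta U((\,\cdot-x_0)/L)\big),
\]
evaluated at cell centres, is allowed for the data satisfying \eqref{near} and \eqref{disc}. For other data take $W_\omega=0$.

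Since $\La\cE\ge(4\pi-\eps')\La m$, inequality \eqref{budget} gives $\lambda(\zeta)+\zeta\int U\,d\nu_t\le j^2+\eps'$. That is,
\[
\int U\,d\nu_t\le\int U\phi^2+O(\zeta)+\eps'/\zeta.
\]
Apply this to $\pm U$ for $U$ in a countable dense family, and let $\eps\to0$ slowly. This completes the proof of part 2.

\subsection{Good event}

Until Section \ref{S:diff} we assume that $m/(\log t)^{12}\to\infty$. By \eqref{scales} this holds in part 3. It is unaffected by multiplying $t$ by a bounded factor.

Divide $[0,t]$ into $\lceil t/\ell^2\rceil$ equal \emph{blocks}. The \emph{size} of a block is
\[
\frac{\text{diameter of its range}}\ell+\frac{\text{number of its jumps}}{\ell^2}.
\]
A block \emph{touches} a circle if it comes within distance $2$ of it. An integer $r\in[L,2L]$ is \emph{admissible} if the circle of radius $r$ about $x_0$ is touched by at most $(\log t)^6$ blocks, each of size at most $(\log t)^3$. Let $\lambda(A)$ be the principal Dirichlet eigenvalue of $-\Delta$ in $A\subset\Z^2$.

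\begin{lem}\label{good}
There are an absolute constant $C_1$ and a deterministic $\vartheta\to0$ such that, with high probability:
\begin{enumerate}
\item $B(x_0,L)$ contains at most $\vartheta L^2$ unvisited sites;
\item $\lambda(R_t)\le C_1/L^2$;
\item every subinterval of $[L,2L]$ of length $\vartheta L$ contains an admissible radius.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $c_0>0$ and $J$. Tile $\Z^2$ by squares of side $b=\lfloor L/J\rfloor$. Call a square $Q$ meeting $B(x_0,L)$ \emph{porous} if $\capa_{Q^+}(Q\setminus R_t)\ge c_0$.

A porous square contains a set of at most $n=\lceil(\log t)^2\rceil$ unvisited sites with capacity at least $c_0/2$. Indeed, sample $n$ independent sites from the normalised equilibrium measure. Their empirical measure has mean energy at most $1/c_0+C(\log t)/n\le2/c_0$.

There are $\exp(O(\log^3t))$ ways to choose the porous squares and these sets. Starting anywhere in such a square, the walk hits the chosen set within time $b^2$ with probability at least $c(c_0)>0$. So, for a given choice, the $\P$-probability of spending time $ub^2$ in these squares while avoiding the sets is at most $Ce^{-c(c_0)u}$. Take $u$ to be a large multiple of $\La m$. With high probability, the time spent in porous squares is then at most $C(c_0)t/J^2$.

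By part 2 of the theorem, the total area of the porous squares is an arbitrarily small fraction of $L^2$ when $J$ is large. In a square which is not porous, the equilibrium potential $f$ of $Q\setminus R_t$ satisfies $\cD(f)\le c_0$, and so $\sum f^2\le Cc_0b^2$. Such a square has at most $Cc_0b^2$ unvisited sites. Letting $J\to\infty$ and then $c_0\to0$ gives (1). For (2), take $c_0$ small and $J$ large, both absolute. Use the test function $\chi(1-f)$, where $\chi$ is a smooth cut-off supported in a square which is not porous.

For (3), fix $\eps$ and consider the radii in $s\Z\cap[L,2L]$. We discard a proportion $\eps'+o(1)$ of them in three stages.

First discard the circles passing within distance $s$ of a cell of $D$. By Lemma \ref{geom}(2), a component of $\Omega$ containing the centre of such a cell has perimeter at least $s$. So by \eqref{disc} we discard at most $\eps'L/s$ circles.

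Next, the size $\mathsf s$ of a block satisfies $\E e^{2\La^2\mathsf s}\le e^{C\La^4}$. Hence $\E\exp(\La^2\mathsf s\one_{\{\mathsf s>\log^3t\}})\le1+1/t$. With high probability, the sizes exceeding $(\log t)^3$ therefore add up to at most $Cm/\La$. We discard the $o(m)$ circles touched by these blocks.

Finally, let $O$ be a deterministic union of circles. After coming within distance $2$ of $O$, the walk stays within distance $s$ of $O$ for time $s^2$ with probability at least $c$. Consider odd and even blocks separately. We find that, with $\P$-probability at least $1-Ce^{-cn}$, either fewer than $n$ blocks touch $O$ or the walk spends time at least $cns^2$ within distance $s$ of $O$. There are at most $t^C2^{Cm}$ possibilities for the union of the remaining circles. The time spent near them is at most $T_{\Ext}\le C\La s^2k\le C\La^2ms^2$, by \eqref{near}. So with high probability at most $C\La^2m$ blocks touch them, and each of these touches at most $C(\log t)^3$ circles. Hence only $o(m)$ of the circles are touched by more than $(\log t)^6$ blocks. Letting $\eps\to0$ slowly proves (3).
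\end{proof}

\subsection{Connectors and change of duration}

To join pieces of path we use \emph{connectors}, whose weight is
\[
\mathsf w_S(x,x';A)=\E_x\big[e^{-\beta|(\p R_S)\setminus A|};\,X_S=x'\big].
\]

\begin{lem}\label{conn}
\begin{enumerate}
\item If $S=\ell^2\lceil1+|x-x'|/\ell\rceil$, then $\mathsf w_S(x,x';A)\ge t^{-1}e^{-CS/\ell^2}$ for every $A$, with $C$ absolute.
\item Fix $\theta\in(0,1/2)$ and let $\vartheta\to0$. There is $S\le C\La^{1/6}L\ell$ such that $\mathsf w_S(x,x';A)\ge e^{-o(m)}$ whenever $x,x'\in B(x_0,(1-\theta)L)$ and $B(x_0,L)$ contains at most $\vartheta L^2$ sites outside $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r\ge\ell$. Take a possibly random sequence of $n+1$ target points from $x$ to $x'$, with gaps at most $r$. Put $x^0=x$ and $x^n=x'$. For $0<l<n$, choose $x^l$ uniformly among the sites within distance $r$ of the $l$th target. Join consecutive sites by independent bridges of duration $r^2$.

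By the heat kernel bounds, $\P_x(\,\cdot\,;X_{nr^2}=x')$ is at least $c^nr^{-2}$ times the law of this path. Each half of a bridge, seen from its end $x^l$, has bounded density with respect to a free walk. Jensen's inequality and \eqref{sub} therefore give
\begin{equation}\label{guided}
\log\mathsf w_{nr^2}(x,x';A)\ge-2\log r-Cn-C\beta\sum_{l=0}^n\E\big|(x^l+\p R_{r^2/2})\setminus A\big|,
\end{equation}
where the walk on the right starts at $0$ and is independent of $x^l$. Each expectation is at most $Cr^2/\La^2$. With $r=\ell$ and equally spaced targets we obtain (1).

For (2) we may assume $\vartheta\ge1/\La$. Put $\alpha=\vartheta^{1/3}$, $r=\ell\alpha^{-1/2}$ and $n=2\lceil2L/r\rceil$. Choose a point uniformly in $B(x_0,L/2)$. Space half of the targets equally along the segment from $x$ to this point, and half along the segment from it to $x'$.

If $\alpha n\le l\le(1-\alpha)n$, then $x^l$ takes each value with probability at most $C/(\alpha L)^2$. So $\P(x^l+z\notin A)\le C\vartheta/\alpha^2=C\alpha$ for $|z|\le\theta L/2$. The mean number of visited sites with $|z|>\theta L/2$ is at most $Cr^2e^{-c\theta L/r}$, which is negligible. The sum in \eqref{guided} is thus at most $C\alpha nr^2/\La^2$. The right side of \eqref{guided} is then at least $-2\log r-Cm\sqrt\alpha$.
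\end{proof}

\begin{lem}\label{time}
Uniformly for $t/2\le t'\le t+L\ell\log t$, at the same value of $\beta$,
\[
Z(t')\le Z(t)\exp\big(C_1(t-t')_+/L^2+o(m)\big).
\]
\end{lem}
\begin{proof}
Let $t'\le t$ and $S=t-t'$. At the first visit to a site $x$, insert a loop of duration $S$ which stays in the range of the original path. This does not change $H$. By the strong Markov property,
\[
Z(t)\ge\E\big[e^{-\beta|\p R_{t'}|}\,p_S^{R_{t'}}(x,x)\big],
\]
where $p^A$ is the heat kernel killed outside $A$. Sum over $x\in\B$, and use that the trace of $p^A_S$ is at least $e^{-S\lambda(A)}$. Lemma \ref{good}(2), applied at time $t'$, gives $|\B|Z(t)\ge\frac12e^{-C_1S/L^2}Z(t')$, after enlarging $C_1$ by an absolute factor.

Now let $t'>t$ and $S=2L\ell\log t$. The interval $[0,t']$ contains $n\asymp\La m^2/\log t$ disjoint intervals of length $S$. Except with $\P$-probability $e^{-cn}=o(Z(t'))$, the displacement is at most $C\sqrt S$ on half of them. Also $|R_{t'}|\le C\La^2L^2$ with high probability. So one of these intervals visits at most $C\La^2L^2/n$ sites which the rest of the path does not visit.

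By \eqref{sub}, deleting this interval increases $\beta H$ by at most $C\La^3\log t=o(m)$. Replace it by a connector from Lemma \ref{conn}(1), which has weight $e^{-o(m)}$ and duration at most $S/2$. There are at most $t^C$ choices for the interval and the positions at its ends. Hence $Z(t')\le e^{o(m)}Z(t'')$ for some $t''\in[t-S,t]$, and the first case applies.
\end{proof}

\subsection{Proof of condensation}

Fix a small $\theta>0$, and tile $\Z^2$ by squares of side $b=\lfloor\theta L\rfloor$. We first bound the weight of the pieces which will be cut off.

\begin{lem}\label{outer}
There are absolute constants $c,\eps_1>0$ with the following property. Consider $N$ strands of total duration $T\le\eps_1t$, and let $n\le\La$. Let $E$ be the event that $R\subset\B$ and that $R$ meets at least $n$ squares $Q$ for which $Q^+$ contains no starting point. Then
\[
\E[e^{-\beta H};E]\le t^{CN}\exp\big(-C_1T/L^2-c\,n\theta m\big).
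\]
\end{lem}
\begin{proof}
Apply Proposition \ref{upper} with a small absolute $\eps$, with $C_0=2C_1$ and with $W_\omega=\lambda_\omega$. It suffices to show that, on $E$,
\[
\tfrac12T\lambda_\omega+\tfrac14\La\cE\ge C_1T/L^2,\qquad k+\tfrac14\La\cE\ge cn\theta m.
\]
The first inequality is clear if $\lambda_\omega=C_0/L^2$. Otherwise $|\Omega|+Cps^2\ge cL^2$, so $\cE\ge cm$, and it holds for small $\eps_1$.

For the second, let $Q$ be one of the $n$ squares. It is surrounded within $Q^+$ by at least $c\theta m$ disjoint rings of boxes, and all of them are visited. If each ring contains a box of $\cA$, and this is so for every such $Q$, then $k\ge cn\theta m$. Otherwise some ring has no active cell and no visited cell of $\Ext$, so it lies in $D$. As $\Ext$ is connected and unbounded, $D$ then covers $Q$. Thus $p\ge b/s$ and $\La\cE\ge c\La\theta m\ge cn\theta m$.
\end{proof}

Let $n(r)$ be the number of visited squares at distance at least $4b$ from $B(x_0,r)$. Let $n_0(r)$ be the number of visited squares within distance $2$ of its boundary circle. Put
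\[
\Gamma(r)=\min\{L,\ n_0(r)(r-L+b)\}.
\]

\begin{prop}\label{surgery}
There is an absolute constant $C_3$ such that, with high probability, $n(r)\le C_3\Gamma(r)/b+10$ for every admissible $r$.
\end{prop}
\begin{proof}
We may work on the event that $R_t\subset\B$, that Lemma \ref{good}(1) holds, and that the walk spends time at most $\eps_1t$ outside $B(x_0,L)$. Suppose that the inequality fails for an admissible $r$. Then the path crosses the circle.

\medskip\noindent\textbf{Step 1: cutting.}
Remove the blocks which touch the circle. There remain at most $(\log t)^6+1$ strands, each lying either inside or outside the circle. Call an endpoint of a strand \emph{special} if it occurs at time $0$ or $t$, and \emph{ordinary} otherwise. Ordinary endpoints are within distance $\ell(\log t)^3$ of one of the $n_0(r)$ squares.

Fix $x_0$, $r$, the removed blocks, the positions of all endpoints, and these $n_0(r)$ squares. There are $\exp(O(\log^7t))=e^{o(m)}$ choices. The removed blocks visit $O(\ell^2\log^9t)$ sites. So by \eqref{sub} and \eqref{scales},
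\[
\beta H\ge\beta H_{\rm in}+\beta H_{\rm out}-O(\log^{11}t),
\]
where $H_{\rm in}$ and $H_{\rm out}$ are the energies of the inner and outer families of strands. The inner strands still leave only $o(L^2)$ sites of $B(x_0,L)$ unvisited.

By the Markov property, our choice contributes at most $e^{o(m)}Z_{\rm in}Z_{\rm out}$ to $Z$. Here $Z_{\rm in}$ is the expectation of $e^{-\beta H_{\rm in}}$ for independent inner strands, on the event that they have the prescribed endpoints and leave $o(L^2)$ sites of $B(x_0,L)$ unvisited. Similarly, $Z_{\rm out}$ is the expectation of $e^{-\beta H_{\rm out}}$ on the event that the outer strands stay in $\B$ and visit the squares counted by $n(r)$.

Let $T$ be the total duration of the outer strands. At most $9$ of the squares counted by $n(r)$ have a starting point in $Q^+$, namely the origin. Lemma \ref{outer} with $n=\lceil C_3\Gamma(r)/b+1\rceil$ gives
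\begin{equation}\label{Zout}
Z_{\rm out}\le\exp\big(-C_1T/L^2-cC_3\Gamma(r)/\ell-c\theta m+o(m)\big).
\end{equation}

\medskip\noindent\textbf{Step 2: a tree of connections.}
We build a tree whose vertices include all ordinary endpoints of inner strands. Its edges are of two types, \emph{paying} and \emph{free}.

If $\Gamma(r)=L$, order the endpoints by their angle about $x_0$, and join consecutive ones by paying edges. Otherwise, assign each endpoint to a nearby one of the $n_0(r)$ squares, and do the same within each class. Join one endpoint of each class, by a paying edge of length at most $r-L+Cb$, to a site of $B(x_0,(1-\theta)L)$. Link these new sites in a chain by free edges.

In both cases the paying edges have total length at most $C\Gamma(r)+O(\ell\log^9t)$, with $C$ absolute. There are at most $C/\theta$ free edges, and $O(\log^6t)$ edges in all.

\medskip\noindent\textbf{Step 3: regluing.}
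In a tree, any set of vertices of even cardinality is the set of odd-degree vertices of some subgraph. Apply this to the ordinary endpoints, omitting one if their number is odd. Form a multigraph with one copy of each edge of this subgraph, two copies of every other edge of the tree, and one edge for each inner strand. It is connected and has at most two vertices of odd degree. So it has an Euler trail.

Follow this trail. Run each strand forwards or backwards as required; by reversibility this does not change its weight. For each traversal of a paying or free edge, insert a connector from part (1) or part (2) of Lemma \ref{conn} respectively, taking for $A$ the range of the inner strands.

The result is a single path. Its duration $t'$ and its positions at the junction times are determined by the choices fixed in Step 1. We have $t-T-O(\ell^2\log^6t)\le t'\le t+L\ell\log t$. By the Markov property, \eqref{sub} and translation invariance,
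\[
Z(t')\ge Z_{\rm in}\exp\big(-C\Gamma(r)/\ell-o(m)\big).
\]
Lemma \ref{time} now gives
\[
Z_{\rm in}\le Z(t)\exp\big(C_1T/L^2+C\Gamma(r)/\ell+o(m)\big),
\]
with $C$ absolute. Multiply this by \eqref{Zout} and take $C_3\ge C/c$. The event under consideration has $\mu_t$-probability at most $e^{-c\theta m+o(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
In view of part 2 and Lemma \ref{good}(1), it remains to show that for each $\eps\in(0,1)$ we have $R_t\subset B(x_0,(1+\eps)L)$ with high probability.

Let $u_l$ be the number of visited squares within distance $2$ of the annulus
\[
\{x:L+lb\le|x-x_0|<L+(l+1)b\}.
\]
By Lemma \ref{good}(3), each annulus with $0\le l\le1/(2\theta)$ contains an admissible circle. For these $l$, Proposition \ref{surgery} gives, with $C$ absolute,
\begin{equation}\label{rec}
\sum_{l'\ge l+8}u_{l'}\le C\min\{1/\theta,\ (l+2)u_l\}+C.
\end{equation}
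Suppose that the walk leaves $B(x_0,(1+\eps)L)$. Then $u_{l'}\ge1$ for all $l'\le\eps/\theta-1$. For small $\theta$, \eqref{rec} then forces $(l+2)u_l\ge c\eps/\theta$ for every $l\le\eps/(2\theta)$. Summing,
\[
\sum_{l\ge8}u_l\ge\frac{c\eps}\theta\log\frac\eps\theta.
\]
If $\theta$ is small enough, this contradicts \eqref{rec} with $l=0$.
\end{proof}

\subsection{The diffusive phase}\label{S:diff}

Write $\|\xi\|=\inf\{u>0:\E e^{|\xi|/u}\le2\}$. Part 1 follows from the next bound.

\begin{prop}\label{fluct}
For $t\ge2$ we have $\|H-\E H\|\le Ct/(\log t)^3$.
\end{prop}

Indeed, $\E e^{-\beta(H-\E H)}\ge1$ by Jensen's inequality. So if $\beta t\le c(\log t)^3$ with $c$ small, then $d\mu_t/d\P$ is bounded in $L^2(\P)$, and tightness under $\P$ carries over to $\mu_t$. If $\beta t=o((\log t)^3)$, the density tends to $1$ in $L^2(\P)$.

\begin{proof}
Let $A$ and $A'$ be the ranges of two independent walks of duration $S$ started at $0$. Put $I_S=|\p A|+|\p A'|-|\p(A\cup A')|$. We claim that $\|I_S\|\le CS/\log^3(2+S)$, and we may assume that $S$ is large.

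The variable $I_S$ is nonnegative. It is at most the sum, over the five vectors $e$ with $|e|\le1$, of $|\p A\cap(A'+e)|+|\p A'\cap(A+e)|$. The sites first visited after time $S-\sqrt S$ contribute a term of norm $O(\sqrt S)$. So it suffices to treat $I'=|F\cap(A'+e)|$, where $F$ is the set of sites of $\p A$ visited before time $S-\sqrt S$.

Let $k\le\sqrt S$ and $\lambda=k/S$. With $T_x$ the hitting time of $x$ for simple random walk, put
\[
f(x)=\E e^{-\lambda T_x},\qquad f'(x)=\sum_{x'\sim0}\E[e^{-\lambda T_x};\,T_x<T_{x'}].
\]
The function $f$ is the Green function of the walk killed at rate $\lambda$, divided by its value at $0$. Hence $\|f\|_2\le C\lambda^{-1/2}/\log S$. Stopping the walk at distance $\lambda^{-1/4}$ gives
\[
\|f'\|_2\le C\lambda^{-1/4}+C\|f\|_2/\log S\le C\lambda^{-1/2}/\log^2S.
\]
Order the sites $x_1,\dots,x_k$ by their hitting times, and use $\one_{\{u\le S\}}\le e^{k-\lambda u}$. As a function of these sites, the probability that they all lie in $A'+e$ has $\ell^2$ norm at most $k!e^k\|f\|_2^k$. The probability that they all lie in $F$ has $\ell^2$ norm at most
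\[
k!\,e^k\,\|f\|_2\,\|f'\|_2^{k-1}\cdot C/\log S.
\]
The last factor comes from avoiding a neighbour of the last site for time $\sqrt S$. By Cauchy--Schwarz,
\[
\E(I')^k\le(k!)^2\Big(\frac{CS}{k\log^3S}\Big)^k\le k!\Big(\frac{CS}{\log^3S}\Big)^k.
\]
For $k>\sqrt S$, the same bound follows by comparing $I'$ with the number of jumps. This proves the claim.

Now bisect $[0,t]$ repeatedly until the intervals have length in $[1,2]$. Then $H$ is the sum of the boundary sizes of these final pieces, minus, for each level $l\ge1$, a sum of $2^{l-1}$ independent copies of $I_{t2^{-l}}$. A sum of $n$ independent centred variables of norm at most $u$ has norm at most $Cu\sqrt n$. Therefore
\[
\|H-\E H\|\le C\sqrt t+C\sum_{1\le l\le\log_2t}\frac{2^{-l/2}\,t}{\log^3(2+t2^{-l})}\le\frac{Ct}{(\log t)^3}.\qedhere
\]
\end{proof}

\section{Open problems and conjectures}

\paragraph{The critical constant.} Theorem \ref{main} locates the transition only up to a constant factor. Let $m_*$ be the largest number such that $\int v^4\le\int|\nabla v|^2$ for all $v\in H^1(\mathbb R^2)$ with $\int v^2\le m_*$. It is determined by the sharp Gagliardo--Nirenberg inequality. The functional $\int(|\nabla v|^2+w(v))$, which appeared in the heuristic above, can be made smaller than $\int v^2$ exactly when $\int v^2>m_*$. This suggests the following.

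\medskip\noindent\textbf{Conjecture.} If $\beta=b(\log t)^3/t$, the walk is diffusive for $b<m_*/((4\pi)^3\kappa)$, and its occupation measure localises on the scale $\sqrt{t/\log t}$ for larger $b$.

\paragraph{Tentacles near the transition.} The exponent $40$ comes from the crude counting in Proposition \ref{surgery} and is certainly not optimal. We do not expect Hausdorff convergence under the hypothesis of part 2 alone. Heuristically, about $\La m$ excursions leave the droplet, and their lengths have exponential tails on the scale $\ell$. The longest should then have length of order $\ell\log(\La m)$. We therefore conjecture that the conclusion of part 3 holds as soon as $\beta\to0$ and $\beta t\gg(\log t\,\log\log t)^3$.

\end{document}
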